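\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Toeplitz arrays via a distance function]{Toeplitz arrays with prescribed fibres via a distance function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cortez, Drewlo, G\'omez and J\"ager proved that, for every $k\geq2$, each free odometer with group structure of a countably infinite amenable group has an irregular $0$-$1$ Toeplitz extension of maximal rank $k$ with exactly $k$ ergodic measures. We give a short, self-contained proof. The array is read off from the distance to a compact set that locally agrees with its translates, and this set comes directly from F\o lner's criterion.

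We also prove their variant with countably infinite fibres, and their correspondence between almost automorphic arrays and windows.
\end{abstract}

\maketitle

\section{Introduction}

Toeplitz flows are a standard source of minimal systems with prescribed ergodic behaviour. They go back to Oxtoby \cite{Ox52} and to Jacobs and Keane \cite{JK69}. Williams \cite{Wi84} used them to realise any finite number of ergodic measures, and the survey \cite{Do05} describes many later constructions. The theory was carried over to residually finite groups by Krieger \cite{Kr07} and by Cortez and Petite \cite{CP08,CP14}, and examples with finitely many ergodic measures over such groups appear in \cite{CCG24}. In another direction, Baake, J\"ager and Lenz \cite{BJL16} identified Toeplitz sequences as model sets in the sense of Meyer \cite{Me72}, with an odometer as internal group.

Cortez, Drewlo, G\'omez and J\"ager \cite{CDGJ} combined these two developments. They extended the model set description to general groups and used it to construct Toeplitz arrays on two symbols whose fibres and ergodic measures are known exactly. The purpose of this article is to give a simpler proof of their results.
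\smallskip

To state them, let $G$ be a countable group and $H$ a \emph{metric compactification} of $G$, that is, a compact metrizable group containing $G$ as a dense subgroup. The group $G$ acts on $H$ by left multiplication and on $\{0,1\}^G$ by $(hx)(g)=x(gh)$. An array $x\in\{0,1\}^G$ is \emph{almost automorphic on $H$} if its orbit closure has a factor map $\beta:\ol{O_G(x)}\to H$ with $\beta^{-1}(1_H)=\{x\}$. A \emph{window} $W\subseteq H$ defines the \emph{model set} $x_W=\one_W|_G$. We write $\cW(H)$ for the family of windows that are \emph{proper} ($W=\ol{\inte W}$), \emph{generic} ($\partial W\cap G=\emptyset$) and \emph{irredundant} ($W\xi=W$ only for $\xi=1_H$).

\begin{theorem}[{\cite[Theorem 1.1]{CDGJ}}]\label{thm:windows}
The map $W\mapsto x_W$ is a bijection from $\cW(H)$ onto the set of arrays that are almost automorphic on $H$. If $x$ is such an array, with factor map $\beta$, and
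\[
W_a=\beta\big(\{y\in\ol{O_G(x)}:y(1_G)=a\}\big)\qquad(a=0,1),
\]
then the window of $x$ is $W_1$ and its boundary is $W_0\cap W_1$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.2]{CDGJ}}]\label{cor:toeplitz}
Let $H$ be a free $G$-odometer with group structure. The arrays $x_W$ with $W\in\cW(H)$ are precisely the Toeplitz arrays in $\{0,1\}^G$ whose orbit closure has maximal equicontinuous factor $(H,G)$.
\end{corollary}

The main theorem, on which most of the work in \cite{CDGJ} is spent, is the following.

\begin{theorem}[{\cite[Theorem 1.3]{CDGJ}}]\label{thm:main}
Let $G$ be a countably infinite, amenable, residually finite group, let $H$ be a free $G$-odometer with group structure and Haar probability measure $\nu$, and let $k\geq2$. There are an irregular Toeplitz array $x_0\in\{0,1\}^G$ and an almost one-to-one factor map $\beta:\ol{O_G(x_0)}\to H$ with $\beta^{-1}(1_H)=\{x_0\}$ such that
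\begin{enumerate}
\item every fibre of $\beta$ has at most $k$ points;
\item $\nu$-almost every fibre has exactly $k$ points;
\item $\ol{O_G(x_0)}$ carries exactly $k$ ergodic invariant probability measures, and for each of them $\beta$ is a measure-theoretic isomorphism onto $(H,\nu,G)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{CDGJ}}]\label{thm:infinite}
Theorem~\ref{thm:main} remains true when \textup{(1)} and \textup{(2)} are replaced by the assertion that every fibre is at most countable and $\nu$-almost every fibre is infinite.
\end{theorem}

Freeness is a standing assumption in the construction of \cite{CDGJ}. It can be weakened to the necessary condition that $H$ be infinite (Remark~\ref{rem:nonfree}).
\smallskip

Our proof of Theorem~\ref{thm:main} starts from the boundary of the window. We construct a compact set $C\subseteq H\setminus G$ of positive measure that agrees with each of its $G$-translates near every point they have in common. If $2^{-t(g)}$ denotes the distance from $g$ to $C$ in a suitable ultrametric, the array is
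\[
x_0(g)=1\iff t(g)\equiv c(g)\pmod k,
\]
where $c:H\to\Z/k\Z$ is a locally constant colouring. As $h\in G$ approaches $\xi\in C$, each point $gh$ with $g\xi\in C$ is eventually as far from $C$ as $h$ is. A limit of the arrays $hx_0$ therefore remembers only $\xi$ and the residue of $t(h)$ modulo $k$. This gives $k$ equivariant Borel sections of $\beta$ that cover the subshift, from which (1)--(3) follow. Irredundancy is obtained by giving $C$ exactly one isolated point.

The proof in \cite{CDGJ} rests on nested F\o lner fundamental domains \cite{CP14,CCG24} and on a digit expansion with a non-commutative carry rule, which is also used in the later work \cite{Dr26}. It computes the fibres by means of a partial order on similarity classes of boundary points, and it identifies the measures using the pointwise ergodic theorem \cite{Li01} and a counting result from \cite{HLSY21}. None of these tools is needed here. The main theorem requires only F\o lner's criterion, Baire's theorem and the basic properties of Haar measure.

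Several of the ideas are inherited. Cycling through finitely many values at successive stages is the principle behind the examples of Oxtoby and Williams. Cantor sets of positive measure that locally agree with their translates were constructed on the circle by Fuhrmann, Glasner, J\"ager and Oertel \cite{FGJO21}, who filled the gaps to obtain fibres with two or countably many points. The same local property defines \'etale closed sets in orbit equivalence theory \cite{GMPS08}. From \cite{CDGJ} we take the idea of pairing a partition of the levels with a clopen partition of $H$, and that of creating infinite fibres by altering the window inside at most one cylinder per level. Excluding symmetries by a distinguished discontinuity is familiar from semicocycles (see \cite{Do05,FK20}). Lemma~\ref{lem:choice} is a finite form of the hyperfiniteness of amenable actions \cite{OW80}, and the random order in its proof is Broder's min-wise hashing \cite{Br97}. The proofs in Section~\ref{sec:windows} condense known arguments \cite{BLM07,CP08,CDGJ}. What we add is the direct construction of $C$ and the use of the distance function to compute the fibres.
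\smallskip

\textit{Structure of the article.}\quad Section~\ref{sec:background} fixes the terminology. Theorem~\ref{thm:windows} and its corollary are proved in Section~\ref{sec:windows}. The set $C$ is constructed in Section~\ref{sec:boundary}. Theorem~\ref{thm:main} follows in Section~\ref{sec:main} and Theorem~\ref{thm:infinite} in Section~\ref{sec:infinite}.

\section{Definitions and background}\label{sec:background}

A \textbf{dynamical system} $(X,G)$ is an action of $G$ by homeomorphisms on a compact metrizable space. A \textbf{factor map} is a continuous equivariant surjection. It is \textbf{almost one-to-one} if the points that are alone in their fibre are dense. The \textbf{maximal equicontinuous factor} (MEF) is the equicontinuous factor through which all factor maps onto equicontinuous systems pass. The \textbf{maximal rank} is the supremum of the cardinalities of the fibres over the MEF. Invariant measures are Borel probability measures.

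We use amenability only through \textbf{F\o lner's criterion}: for every finite $K\subseteq G$ and every $\varepsilon>0$ there is a non-empty finite $F\subseteq G$ with
\begin{equation}\label{eq:folner}
\sum_{g\in K}\#(F\triangle Fg)<\varepsilon\,\#F.
\end{equation}

\subsection{Compactifications and almost automorphic arrays}
Let $H$ be a metric compactification of $G$. The system $(H,G)$ is minimal and equicontinuous. A $G$-invariant measure on $H$ is $H$-invariant by density, so it equals the Haar measure $\nu$. In particular $\nu$ is ergodic, and hence almost every orbit meets any given Borel set of positive measure.

\begin{lemma}\label{lem:aa}
Let $x$ be almost automorphic on $H$, with factor map $\beta$. Then $\beta$ is almost one-to-one and is the factor map onto the MEF. The fibre $\beta^{-1}(\xi)$ consists of the limits of the convergent sequences $(h_ix)$ with $h_i\in G$ and $h_i\to\xi$.
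\end{lemma}

\begin{proof}
By equivariance, $\beta^{-1}(h)=\{hx\}$ for $h\in G$. As the orbit of $x$ is dense and $\beta$ is continuous, $\beta$ is almost one-to-one and has the stated fibres. If $\beta(y)=\beta(y')=\xi$, choose $g_i\in G$ with $g_i\xi\to1_H$. Then $g_iy$ and $g_iy'$ both tend to $x$, so $y$ and $y'$ have the same image in every equicontinuous factor.
\end{proof}

\subsection{Odometers and Toeplitz arrays}
Let $G=\Gamma_0\supseteq\Gamma_1\supseteq\cdots$ be normal subgroups of finite index. The compact group $H=\varprojlim G/\Gamma_n$ is a \textbf{$G$-odometer with group structure}. It is \textbf{free} if $\bigcap_n\Gamma_n=\{1_G\}$, and it is then a metric compactification of $G$. Passing to a subsequence of $(\Gamma_n)$ does not change this compactification.

The fibres of $H\to G/\Gamma_n$ are the \textbf{cylinders of level $n$}, and $[\xi]_n$ is the one containing $\xi$. Cylinders are clopen, they form a base of the topology, and left and right translations permute those of each level. If $H$ is infinite, then it has no isolated points and $\nu$ has no atoms.

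An array $x$ is \textbf{Toeplitz} if for every $g\in G$ it is constant on $g\Gamma$ for some subgroup $\Gamma$ of finite index. It is \textbf{regular} if almost every fibre of its orbit closure over the MEF is a singleton, and \textbf{irregular} otherwise.

\section{Windows and almost automorphic arrays}\label{sec:windows}

\begin{proof}[Proof of Theorem~\ref{thm:windows}]
Let $W\in\cW(H)$ and let $J$ be the closure of $\{(hx_W,h):h\in G\}$ in $\ol{O_G(x_W)}\times H$. This compact invariant set projects onto both coordinates. For $(y,\xi)\in J$ and $g\in G$, passing to the limit gives
\begin{equation}\label{eq:squeeze}
g\xi\in\inte W\ \Longrightarrow\ y(g)=1\ \Longrightarrow\ g\xi\in W.
\end{equation}
Since $G$ is dense and $W$ is proper, it follows that $\ol{y^{-1}(1)}=W\xi^{-1}$. By irredundancy, $y$ determines $\xi$. Thus $J$ is the graph of a factor map $\beta$. Genericity and \eqref{eq:squeeze} give $\beta^{-1}(1_H)=\{x_W\}$. Moreover $W=\ol{x_W^{-1}(1)}$, so $W\mapsto x_W$ is injective.

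Conversely, let $x$ be almost automorphic on $H$. Clearly $W_0\cup W_1=H$. Since $\beta^{-1}(g)=\{gx\}$, we have
\begin{equation}\label{eq:Wa}
g\in W_a\iff x(g)=a\qquad(g\in G).
\end{equation}
The clopen set defining $W_a$ is the closure of the points $gx$ it contains, so $W_a=\ol{x^{-1}(a)}$. The open set $H\setminus W_{1-a}$ lies between $x^{-1}(a)$ and $W_a$, so its closure is $W_a$ too. Hence $W_1$ is proper and $\partial W_1=W_0\cap W_1$. By \eqref{eq:Wa}, $W_1$ is generic and $x=x_{W_1}$.

Finally, suppose $W_1\xi=W_1$. Then also $W_0\xi=W_0$, because $W_0=\ol{H\setminus W_1}$. Take $y\in\beta^{-1}(\xi)$. For every $g\in G$ we have $g\xi=\beta(gy)\in W_{y(g)}$, and so $g\in W_{y(g)}$. Now \eqref{eq:Wa} gives $y=x$, whence $\xi=1_H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:toeplitz}]
If $W\in\cW(H)$, then $\one_W$ is constant on a cylinder around each $g\in G$, so $x_W$ is Toeplitz. Its MEF is $H$ by Theorem~\ref{thm:windows} and Lemma~\ref{lem:aa}.

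Conversely, let $x$ be Toeplitz and let $\beta:\ol{O_G(x)}\to H$ be the factor map onto the MEF. After a right translation, $\beta(x)=1_H$. By Theorem~\ref{thm:windows} it suffices to show that $\beta(y)=1_H$ implies $y=x$. Given $g\in G$, choose a normal subgroup $\Gamma$ of finite index such that $x$ is constant on $g\Gamma$. The Toeplitz property makes $x$ uniformly recurrent under $\Gamma$, so $\ol{\Gamma x}$ is $\Gamma$-minimal \cite[Chapter 1]{Au88}. Its finitely many $G$-translates are $\Gamma$-minimal as well. They therefore partition $\ol{O_G(x)}$ and define a finite factor. This factor passes through $\beta$, so $y\in\ol{\Gamma x}$ and $y(g)=x(g)$.
\end{proof}

Only the first paragraph of each of these two proofs is used below.

\section{Construction of a self similar boundary}\label{sec:boundary}

From now on $G$, $H$, $\nu$ and $k$ are as in Theorem~\ref{thm:main}.

\subsection{An almost invariant choice of orbit points}

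\begin{lemma}\label{lem:choice}
Let $K\subseteq G$ be finite and $\varepsilon>0$. There are a finite set $F\subseteq G$ and a continuous map $\rho:H\to H$, with $\rho(\xi)\in F\xi$ for all $\xi$, such that
\[
B=\{\xi\in H:\rho(g\xi)\neq\rho(\xi)\text{ for some }g\in K\}
\]
is clopen and $\nu(B)<\varepsilon$.
\end{lemma}

\begin{proof}
Take $F$ as in \eqref{eq:folner}. Choose $m$ such that the points of $F\cup FK$ lie in distinct cylinders of level $m$. The same then holds for $(F\cup FK)\xi$, for every $\xi\in H$. Order the finitely many cylinders of level $m$ uniformly at random, and let $\rho(\xi)$ be the point of $F\xi$ whose cylinder comes first. The element $\rho(\xi)\xi^{-1}\in F$ depends only on $[\xi]_m$, so $\rho$ is continuous and $B$ is a union of cylinders of level $m$.

Fix $\xi\in H$ and $g\in K$. The first point of $(F\cup Fg)\xi$ is uniformly distributed in this set. If it lies in $(F\cap Fg)\xi$, it equals both $\rho(\xi)$ and $\rho(g\xi)$. So $\rho(g\xi)\neq\rho(\xi)$ has probability at most $\#(F\triangle Fg)/\#F$. Summing over $g$ and integrating over $\xi$ shows that $\nu(B)$ has expectation less than $\varepsilon$. Hence some order gives $\nu(B)<\varepsilon$.
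\end{proof}

\subsection{The boundary}
We remove from $H$ a sequence of small clopen sets. Each of them will be invariant under a growing finite part of $G$, except at points that were removed in the preceding step.

\begin{proposition}\label{prop:C}
There is a compact set $C\subseteq H$ with the following properties.
\begin{enumerate}
\item[(C1)] $C\cap G=\emptyset$ and $\nu(C)>0$.
\item[(C2)] If $g\in G$ and $\xi,g\xi\in C$, then $C$ and $g^{-1}C$ agree on a neighbourhood of $\xi$.
\item[(C3)] $C$ has exactly one isolated point.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $G=\{g_1,g_2,\ldots\}$ and $K_n=\{g_1,\ldots,g_n\}$. Start with $F_0=\{1_G\}$ and $\rho_0=\mathrm{id}_H$. For $n=1,2,\ldots$ in turn, apply Lemma~\ref{lem:choice} to $K_n$ to obtain $F_n$, $\rho_n$ and $B_n$ with
\[
\nu(B_n)<2^{-n}(\#F_{n-1})^{-2}.
\]
Enlarge $B_n$ by a cylinder around $g_n$ that is small enough to preserve this inequality. The sets
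\[
U_n=\rho_{n-1}^{-1}(F_{n-1}B_n)\qquad(n\geq1)
\]
are clopen and satisfy $B_n\subseteq U_n\subseteq F_{n-1}^{-1}F_{n-1}B_n$. Thus $g_n\in U_n$ and $\nu(U_n)<2^{-n}$, so the compact set $Z=H\setminus\bigcup_{n\geq1}U_n$ satisfies (C1).

If $g\in K_n$ and $\eta\notin U_n$, then $\eta\notin B_n$ and hence $\rho_n(g\eta)=\rho_n(\eta)$. Since $U_{n+1}$ is a preimage under $\rho_n$, we obtain
\begin{equation}\label{eq:next}
g\in K_n,\ \ \eta\notin U_n\cup U_{n+1}\quad\Longrightarrow\quad g\eta\notin U_{n+1}.
\end{equation}
Suppose $\xi,g\xi\in Z$ and choose $N$ with $g,g^{-1}\in K_N$. The set
\[
V=\{\eta\in H:\eta,g\eta\notin U_1\cup\dots\cup U_N\}
\]
is an open neighbourhood of $\xi$. For $\eta\in V$, applying \eqref{eq:next} for all $n\geq N$ shows that $\eta\in Z$ implies $g\eta\in Z$. The same argument with $g^{-1}$ and $g\eta$ gives the converse. So $Z$ satisfies (C2).

It remains to arrange (C3). Let $Z'\subseteq Z$ be the support of $\nu|_Z$. It satisfies (C1), and it has no isolated points because $\nu$ has no atoms. It also satisfies (C2): on an open set where $Z$ and $g^{-1}Z$ agree, so do the supports $Z'$ and $g^{-1}Z'$ of $\nu|_Z$ and $\nu|_{g^{-1}Z}$. As $Z'$ is closed and misses $G$, it is nowhere dense, and Baire's theorem provides a point $p\notin G\cup GZ'$. Then $C=Z'\cup\{p\}$ satisfies (C1) and (C3). Property (C2) persists, because $p$ is isolated in $C$ and $gp\notin C$ for $g\neq1_G$.
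\end{proof}

\subsection{The distance to the boundary}
Fix $C$ as in Proposition~\ref{prop:C}. Since $C$ is closed and nowhere dense, each of the finitely many cylinders of a given level contains a cylinder disjoint from $C$. After passing to a subsequence of $(\Gamma_n)$ that keeps $\Gamma_0$, we may therefore assume that
\begin{equation}\label{eq:gap}
\text{every cylinder of level $n$ contains one of level $n+1$ that misses $C$.}
\end{equation}
For $\xi\in H$ put
\[
t(\xi)=\sup\{n\geq0:[\xi]_n\cap C\neq\emptyset\}.
\]
On $H\setminus C$, which contains $G$, this function is finite and locally constant. It tends to infinity as its argument approaches $C$.

\begin{lemma}\label{lem:t}
Let $\xi\in C$.
\begin{enumerate}
\item[(a)] For every $n\geq0$ there is $u_n\in G\cap[\xi]_n$ with $t(u_n)=n$.
\item[(b)] If $g\in G$ and $g\xi\in C$, then $t(g\eta)=t(\eta)$ for all $\eta$ near $\xi$.
\end{enumerate}
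\end{lemma}

\begin{proof}
For (a), take $u_n\in G$ in the subcylinder of $[\xi]_n$ given by \eqref{eq:gap}. For (b), use (C2) to choose $m$ such that $C$ and $g^{-1}C$ agree on $[\xi]_m$. Let $\eta\in[\xi]_m$. Then $t(\eta)$ and $t(g\eta)$ are at least $m$. For $n\geq m$, the cylinder $[\eta]_n$ meets $C$ if and only if it meets $g^{-1}C$, that is, if and only if $[g\eta]_n$ meets $C$.
\end{proof}

\section{Construction of Toeplitz arrays of maximal rank $k$}\label{sec:main}

\subsection{The window}
Call $f:H\setminus C\to\{0,1\}$ \textbf{admissible} if it is locally constant and takes both values in every neighbourhood of every point of $C$.

\begin{lemma}\label{lem:admissible}
If $f$ is admissible, then $f|_G$ is Toeplitz and almost automorphic on $H$.
\end{lemma}

\begin{proof}
For $a=0,1$ the set $f^{-1}(a)$ is open, with closure $f^{-1}(a)\cup C$. Hence $W=f^{-1}(1)\cup C$ is proper and $\partial W=C$. By (C1), $W$ is generic. If $W\xi=W$, then $C\xi=C$. Right translation by $\xi$ then fixes the unique isolated point of $C$, so $\xi=1_H$. Thus $W\in\cW(H)$, and Theorem~\ref{thm:windows} and Corollary~\ref{cor:toeplitz} apply to $x_W=f|_G$.
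\end{proof}

For large $n$, at least $k$ cylinders of level $n$ meet $C$ in positive measure. So there is a locally constant map $c:H\to\Z/k\Z$ such that every set $C_r=C\cap c^{-1}(r)$ has positive measure. Define $f:H\setminus C\to\{0,1\}$ by
\[
f(\xi)=1\iff t(\xi)\equiv c(\xi)\pmod k.
\]
This function is locally constant. If $\xi\in C$ and $u_n$ is as in Lemma~\ref{lem:t}(a), then for large $n$ we have $f(u_n)=1$ exactly when $n\equiv c(\xi)$. Since $k\geq2$, it follows that $f$ is admissible. We set $x_0=f|_G$ and let $\beta:\ol{O_G(x_0)}\to H$ be the factor map with $\beta^{-1}(1_H)=\{x_0\}$.

\subsection{The fibres}
For $r\in\Z/k\Z$, let $f_r:H\to\{0,1\}$ equal $f$ on $H\setminus C$ and $\one_{C_r}$ on $C$. Define
\[
\phi_r:H\to\{0,1\}^G,\qquad \phi_r(\xi)(g)=f_r(g\xi).
\]
Each $\phi_r$ is equivariant, and it is Borel because $f_r$ is.

\begin{proposition}\label{prop:fibres}
For every $\xi\in H$ we have $\beta^{-1}(\xi)=\{\phi_r(\xi):r\in\Z/k\Z\}$. For almost every $\xi$ these $k$ points are distinct.
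\end{proposition}

\begin{proof}
By Lemma~\ref{lem:aa}, we have to find the limits of the arrays $h_ix_0$ with $h_i\in G$ and $h_i\to\xi$. If $g\xi\notin C$, then $(h_ix_0)(g)=f(gh_i)=f(g\xi)$ for large $i$. This proves the formula when the orbit of $\xi$ misses $C$. In the remaining case we may assume, by equivariance, that $\xi\in C$.

Suppose that $t(h_i)\equiv r$ for all $i$. If $g\xi\in C$, then for large $i$ we have $c(gh_i)=c(g\xi)$ and, by Lemma~\ref{lem:t}(b), $t(gh_i)=t(h_i)\equiv r$. So for every $g\in G$,
\begin{equation}\label{eq:limit}
f(gh_i)=f_r(g\xi)\quad\text{for all large }i.
\end{equation}
In other words, $h_ix_0\to\phi_r(\xi)$. Every sequence $h_i\to\xi$ in $G$ has a subsequence along which $t(h_i)$ is constant modulo $k$, and by Lemma~\ref{lem:t}(a) every residue occurs for some such sequence. This proves the formula.

Almost every orbit meets all the sets $C_r$. If $g\xi\in C_r$, then $\phi_r(\xi)(g)=1$, whereas $\phi_s(\xi)(g)=0$ for $s\neq r$. This proves the second assertion.
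\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We state the last step in a form that also serves in the next section.

\begin{lemma}\label{lem:measures}
Let $\pi:X\to H$ be a factor map and let $\sigma_r:H\to X$, $r\in\Z/k\Z$, be equivariant Borel maps with $\pi\circ\sigma_r=\mathrm{id}_H$. Suppose that their values are pairwise distinct almost everywhere, and that $\bigcup_r\sigma_r(H)$ has full measure for every invariant measure on $X$. Then $X$ has exactly $k$ ergodic measures, namely $\mu_r=(\sigma_r)_*\nu$, and $\pi:(X,\mu_r,G)\to(H,\nu,G)$ is an isomorphism for each $r$.
\end{lemma}

\begin{proof}
The set $X_r=\sigma_r(H)=\{y\in X:y=\sigma_r(\pi(y))\}$ is Borel and invariant, and $\pi|_{X_r}$ has the Borel inverse $\sigma_r$. So $\pi$ is an isomorphism for $\mu_r$, which is therefore ergodic. For $s\neq r$ we have $\mu_r(X_s)=\nu(\{\sigma_r=\sigma_s\})=0$, so the $\mu_r$ are distinct. If $\mu$ is any ergodic measure, then $\mu(X_r)=1$ for some $r$. Also $\pi_*\mu=\nu$ by unique ergodicity of $H$. Hence $\mu=(\sigma_r\circ\pi)_*\mu=\mu_r$.
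\end{proof}

By Lemmas~\ref{lem:admissible} and~\ref{lem:aa}, the array $x_0$ is Toeplitz and $\beta$ is an almost one-to-one factor map onto the MEF. Proposition~\ref{prop:fibres} gives (1) and (2), and (2) shows that $x_0$ is irregular. Lemma~\ref{lem:measures}, applied to $\beta$ and the maps $\phi_r$, gives (3). This proves Theorem~\ref{thm:main}.\qed

\section{Toeplitz arrays with countably infinite fibres}\label{sec:infinite}

We keep the notation of Section~\ref{sec:main} and change $f$ on a sparse set. List the cylinders level by level as $Q_1,Q_2,\ldots$ The level of $Q_j$ is less than $j$ and tends to infinity, and each point of $H$ lies in infinitely many $Q_j$. Put
\[
S=\bigcup_{j\geq1}\{\xi\in Q_j:t(\xi)=2kj\}\subseteq H\setminus C.
\]
With symbols added modulo $2$, let
\[
\tilde f=f+\one_S,\qquad \tilde x_0=\tilde f|_G,\qquad \tilde\phi_r(\xi)(g)=(f_r+\one_S)(g\xi).
\]
The function $\one_S$ is locally constant on $H\setminus C$. Every residue class modulo $k$ contains infinitely many $n$ with $2k\nmid n$, and for these $n$ the points $u_n$ of Lemma~\ref{lem:t}(a) lie outside $S$. So $\tilde f$ is admissible for the same reason as $f$. By Lemmas~\ref{lem:admissible} and~\ref{lem:aa}, $\tilde x_0$ is Toeplitz, and there is an almost one-to-one factor map $\tilde\beta:\ol{O_G(\tilde x_0)}\to H$ onto the MEF with $\tilde\beta^{-1}(1_H)=\{\tilde x_0\}$. Let $\delta_g$ be the array whose only $1$ is at $g$.

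\begin{proposition}\label{prop:infinite}
For every $\xi\in H$,
\[
\tilde\beta^{-1}(\xi)=\{\tilde\phi_r(\xi):r\in\Z/k\Z\}\cup\{\tilde\phi_0(\xi)+\delta_g:g\in G,\ g\xi\in C\}.
\]
\end{proposition}

\begin{proof}
Both sides are equivariant in $\xi$. If the orbit of $\xi$ misses $C$, both consist of the single array $g\mapsto\tilde f(g\xi)$. So assume $\xi\in C$.

Let $h_i\to\xi$ and $h_i\tilde x_0\to y$. After passing to a subsequence, $t(h_i)\equiv r$ for a fixed $r$. By \eqref{eq:limit}, $y$ differs from $\tilde\phi_r(\xi)$ exactly on the set
\[
D=\{g\in G:g\xi\in C\text{ and }gh_i\in S\text{ for all large }i\}.
\]
Suppose $g\in D$. By Lemma~\ref{lem:t}(b), for large $i$ we have $t(h_i)=t(gh_i)=2kj_i$ and $gh_i\in Q_{j_i}$, where $j_i\to\infty$. In particular $r=0$. The index $j_i$ depends only on $h_i$. So if also $g'\in D$, then $gh_i$ and $g'h_i$ eventually share a cylinder whose level tends to infinity. This forces $g\xi=g'\xi$, that is, $g=g'$. We have proved the inclusion $\subseteq$.

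For the converse, take $u_n$ as in Lemma~\ref{lem:t}(a) and apply the above to a convergent subsequence of $(u_n\tilde x_0)$. If we choose it among the $n\equiv r$ with $2k\nmid n$, then $D=\emptyset$ and the limit is $\tilde\phi_r(\xi)$. Given $g$ with $g\xi\in C$, choose it instead among the $n=2kj$ with $g\xi\in Q_j$. Then $gu_n\in[g\xi]_n\subseteq Q_j$, and $t(gu_n)=n$ for large $n$ by Lemma~\ref{lem:t}(b). Hence $g\in D$, and the limit is $\tilde\phi_0(\xi)+\delta_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
By Proposition~\ref{prop:infinite}, all fibres of $\tilde\beta$ are at most countable. The set $C$ contains an infinite sequence of disjoint Borel sets of positive measure, and almost every orbit meets each of them. So almost every fibre is infinite, and $\tilde x_0$ is irregular.

The maps $\tilde\phi_r$ are equivariant Borel sections of $\tilde\beta$. Their values are pairwise distinct almost everywhere, since $\tilde\phi_r-\tilde\phi_s=\phi_r-\phi_s$. Every point outside their images lies in one of the Borel sets
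\[
Y_g=\{y\in\ol{O_G(\tilde x_0)}:y=\tilde\phi_0(\tilde\beta(y))+\delta_g\}\qquad(g\in G).
\]
These sets are pairwise disjoint and $Y_g=g^{-1}Y_{1_G}$. As $G$ is countably infinite, their union is null for every invariant measure. Lemma~\ref{lem:measures} now gives assertion (3).
\end{proof}

\begin{remark}\label{rem:nonfree}
Theorems~\ref{thm:main} and~\ref{thm:infinite} hold for every infinite $G$-odometer $H$ with group structure. Indeed, $H$ is a free odometer of the infinite amenable group $G'=G/\bigcap_n\Gamma_n$. Composition with $G\to G'$ embeds $\{0,1\}^{G'}$ equivariantly into $\{0,1\}^G$ and preserves the Toeplitz property, so the examples for $G'$ serve for $G$. If $H$ is finite, then $\beta^{-1}(1_H)=\{x_0\}$ forces all fibres to be singletons, and no such examples exist.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Au88} Auslander, J. \textit{Minimal flows and their extensions.} North-Holland Mathematics Studies 153, North-Holland, Amsterdam, 1988.

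\bibitem{BJL16} Baake, M.; J\"ager, T.; Lenz, D. \textit{Toeplitz flows and model sets.} Bull. Lond. Math. Soc. 48 (2016), 691--698.

\bibitem{BLM07} Baake, M.; Lenz, D.; Moody, R. V. \textit{Characterization of model sets by dynamical systems.} Ergodic Theory Dynam. Systems 27 (2007), 341--382.

\bibitem{Br97} Broder, A. Z. \textit{On the resemblance and containment of documents.} Proceedings of Compression and Complexity of Sequences 1997, IEEE, 21--29.

\bibitem{CCG24} Cecchi Bernales, P.; Cortez, M. I.; G\'omez, J. \textit{Invariant measures of Toeplitz subshifts on non-amenable groups.} Ergodic Theory Dynam. Systems 44 (2024), 3186--3215.

\bibitem{CDGJ} Cortez, M. I.; Drewlo, J.; G\'omez, J.; J\"ager, T. \textit{Constructing Toeplitz arrays via cut and project schemes.} {\tt arXiv:2512.19921}.

\bibitem{CP08} Cortez, M. I.; Petite, S. \textit{$G$-odometers and their almost one-to-one extensions.} J. Lond. Math. Soc. (2) 78 (2008), 1--20.

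\bibitem{CP14} Cortez, M. I.; Petite, S. \textit{Invariant measures and orbit equivalence for generalized Toeplitz subshifts.} Groups Geom. Dyn. 8 (2014), 1007--1045.

\bibitem{Do05} Downarowicz, T. \textit{Survey of odometers and Toeplitz flows.} Algebraic and topological dynamics, Contemp. Math. 385, Amer. Math. Soc., 2005, 7--37.

\bibitem{Dr26} Drewlo, J. \textit{Amorphic complexity and entropy for symbolic model sets.} {\tt arXiv:2604.15818}.

\bibitem{FGJO21} Fuhrmann, G.; Glasner, E.; J\"ager, T.; Oertel, C. \textit{Irregular model sets and tame dynamics.} Trans. Amer. Math. Soc. 374 (2021), 3703--3734.

\bibitem{FK20} Fuhrmann, G.; Kwietniak, D. \textit{On tameness of almost automorphic dynamical systems for general groups.} Bull. Lond. Math. Soc. 52 (2020), 24--42.

\bibitem{GMPS08} Giordano, T.; Matui, H.; Putnam, I. F.; Skau, C. F. \textit{The absorption theorem for affable equivalence relations.} Ergodic Theory Dynam. Systems 28 (2008), 1509--1531.

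\bibitem{HLSY21} Huang, W.; Lian, Z.; Shao, S.; Ye, X. \textit{Minimal systems with finitely many ergodic measures.} J. Funct. Anal. 280 (2021), Paper No. 109000.

\bibitem{JK69} Jacobs, K.; Keane, M. \textit{$0$-$1$-sequences of Toeplitz type.} Z. Wahrsch. Verw. Gebiete 13 (1969), 123--131.

\bibitem{Kr07} Krieger, F. \textit{Sous-d\'ecalages de Toeplitz sur les groupes moyennables r\'esiduellement finis.} J. Lond. Math. Soc. (2) 75 (2007), 447--462.

\bibitem{Li01} Lindenstrauss, E. \textit{Pointwise theorems for amenable groups.} Invent. Math. 146 (2001), 259--295.

\bibitem{Me72} Meyer, Y. \textit{Algebraic numbers and harmonic analysis.} North-Holland, Amsterdam, 1972.

\bibitem{OW80} Ornstein, D. S.; Weiss, B. \textit{Ergodic theory of amenable group actions. I: The Rohlin lemma.} Bull. Amer. Math. Soc. (N.S.) 2 (1980), 161--164.

\bibitem{Ox52} Oxtoby, J. C. \textit{Ergodic sets.} Bull. Amer. Math. Soc. 58 (1952), 116--136.

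\bibitem{Wi84} Williams, S. \textit{Toeplitz minimal flows which are not uniquely ergodic.} Z. Wahrsch. Verw. Gebiete 67 (1984), 95--107.

\end{thebibliography}
\end{document}
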